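\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{definition}{\bf Definition}
\newcommand{\Ptd}{P_{\rm TD}}
\newcommand{\Pmac}{P_{\rm MAC}}
\newcommand{\Psl}{P_{\rm SL}}
\newcommand{\cR}{{\cal R}}

\begin{document}
\title{Greedy Water-Filling over Fading Channels: Exact Power Guarantees against Arbitrary Codes and with Indivisible Slots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Giannakis showed that greedy water-filling minimizes power among time division multi-access (TDMA) policies over continuously distributed fading. We strengthen this result in two ways, for general fading laws. First, we compare the policy with all multi-access codes. If at most $L$ users are above their cut-off in any state, and their water-filling rates are at most $r$ nats, no code saves more than a factor $\Lambda_L(r)\le\exp\{(1-1/L)^Lr\}<e^{r/e}$. We determine the best factor $\Lambda_L(r)$ for all $L$ and $r$. The exponential bound also covers unbounded fading, with $r$ replaced by a mean. Second, we forbid time sharing within a slot. If each user carries at least $\nu$ peak-rate slots of traffic, the worst-case power increase is an explicit factor $\Gamma(\nu,r)$, finite exactly when $\nu>1$. It does not depend on the number of users, and $\Gamma-1$ decays as $\nu^{-2}$. For multicarrier systems, a polynomial-time rounding attains this factor, and reducing the excess power by more than a constant factor is NP-hard.
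\end{abstract}

\section{Introduction}

Transmit power limits the lifetime of battery operated radios, and adapting rates and schedules to fading is one of the main ways to save it. Tse and Hanly~\cite{TH} found the capacity region of the fading multi-access channel, which is attained by superposition and successive decoding. Li and Goldsmith~\cite{LG} optimized both superposition and time division for the fading broadcast channel. Wang and Giannakis~\cite{WG} minimized weighted power in TDMA under a weighted sum-rate constraint (their Theorems 1 and 2) and under individual rate constraints (their Theorem 4). In both cases each user water-fills, and each block goes to the user with the best value of a scalar indicator.

This optimality has two limitations. The first is that the competing policies must also be TDMA. Superposition is known to do better~\cite{BC}, at low power as well~\cite{CTV}, and also when the orthogonal shares are optimized~\cite{CDDZ}. These works establish that TDMA loses. We are not aware of a sharp upper bound on the loss that holds over all gains, fading laws and rate requirements.

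The second limitation is that tied users must be able to divide a block in any proportion. Under the continuous fading assumed in~\cite{WG}, ties are negligible, and \cite[Sec.~III-C]{WG} concludes that slots cost nothing. This fails for discrete fading, and for a frame with finitely many subcarriers~\cite{Wong}, where the problem is NP-hard~\cite{YJHS,LD}. The loss is then a duality gap. In multicarrier problems it vanishes as the number $N$ of subcarriers grows~\cite{YL}; a rate $O(N^{-1/2})$ was proved in~\cite{LZ} for spectrum management with Lipschitz channels. Shapley--Folkman estimates~\cite{AE,BT} bound the normalized gap of a separable problem with $K$ constraints by order $K/N$, provided each term has bounded nonconvexity. Recently, Dey and Xu~\cite{DX} showed that local smoothness yields decay faster than $1/N$. Our slot bound is an instance of this phenomenon in which the exact worst case can be found.

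In this paper, we remove both limitations and determine the worst-case price of each. Section~\ref{S:mac} compares greedy water-filling with the capacity region. The converse combines the marginal utilities of~\cite{TH} with the TDMA multipliers, and a family of fading laws with many power scales shows that it is exact. Section~\ref{S:slot} treats indivisible slots. There we use the rounding of Shmoys and Tardos~\cite{ST}, in a randomized form as in~\cite{FL}, and follow it with a rate correction whose first-order cost averages to zero. Section~\ref{S:freq} gives the consequences for multicarrier systems, and Section~\ref{S:num} some numerical values.

\section{Modeling Preliminaries}\label{S:model}

We consider $K$ users and one access point, with unit bandwidth, unit noise power and full channel state information. Rates are in nats. The state is drawn from a probability space $(\Omega,F)$, and user $k$ has power gain $h_k\ge0$, a function of the state. We assume only that $F(h_k>0)>0$ and $E[\log(1+h_k)]<\infty$. Besides the fading vector, a state may specify a subcarrier or a slot within a block. User $k$ has power cost weight $\mu_k>0$, and we put $a_k:=h_k/\mu_k$.

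The users are partitioned into groups $G_1,\dots,G_J$, and their average rates $R_k$ must satisfy
\begin{equation}\label{E:con}
\sum_{k\in G_j}w_kR_k\ge\bar R_j,\qquad j=1,\dots,J,
\end{equation}
where $w_k,\bar R_j>0$. The case $J=1$ is the weighted sum-rate constraint of~\cite{WG}. The case $J=K$, $w_k=1$ gives individual constraints. We minimize weighted power subject to (\ref{E:con}) over three classes of policies.
\begin{enumerate}
\item A \emph{TDMA policy} chooses in each state time fractions $\tau_k\ge0$ with $\sum_k\tau_k\le1$, and rates $r_k\ge0$, with $r_k=0$ if $h_k=0$. Then $R_k=E[\tau_kr_k]$ and the cost is $E[\sum_k\tau_k(e^{r_k}-1)/a_k]$, where silent users cost nothing. The least cost is $\Ptd$.
\item A \emph{slotted policy} is a TDMA policy with $\tau_k\in\{0,1\}$. The infimum of its cost is $\Psl$.
\item A \emph{general policy} chooses powers $p_k\ge0$ in each state, at cost $E[\sum_k\mu_kp_k]$. It supports the nonnegative rates with
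\begin{equation}\label{E:mac}
\sum_{k\in U}R_k\le E\Big[\log\Big(1+\sum_{k\in U}h_kp_k\Big)\Big],\qquad\forall U\subseteq\{1,\dots,K\}.
\end{equation}
The infimum of the cost is $\Pmac$. By the capacity theorem of~\cite{TH}, this is the least power needed by any code.
\end{enumerate}
Thus $\Pmac\le\Ptd\le\Psl$. We will use the standard fact that successive decoding delivers rates $x_1,\dots,x_n$ in a given state at cost
\begin{equation}\label{E:sic}
\sum_{i=1}^n(e^{s_i}-e^{s_{i-1}})/a_i,\qquad s_i:=x_1+\dots+x_i .
\end{equation}

\emph{Notation:} We write $[x]_+:=\max(x,0)$ and $\chi(x):=x-1+e^{-x}$. The operator $E$ always averages over states, and statements about states hold almost surely.

Given multipliers $\lambda_1,\dots,\lambda_J$, user $k\in G_j$ has water level $\beta_k:=\lambda_jw_k$. Its \emph{water-filling rate} and its \emph{bid} are
\[
\rho_k:=[\log(\beta_ka_k)]_+,\qquad
b_k:=\max_{x\ge0}\Big\{\beta_kx-\frac{e^x-1}{a_k}\Big\}=\beta_k\chi(\rho_k),
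\]
both taken as zero if $\beta_ka_k\le0$. Transmitting at rate $\rho_k$ costs $\beta_k(1-e^{-\rho_k})$ per unit time. We call $k$ a \emph{contender} in a state if $\rho_k>0$, and we put $u:=\max_kb_k$.

\begin{definition}
A TDMA policy is \emph{greedy} if $r_k=\rho_k$, nobody is scheduled when $u=0$, and all the time is divided among the users with $b_k=u$ when $u>0$.
\end{definition}

For individual constraints this is the policy of \cite[Theorem 4]{WG}. For $J=1$ it is their water-filling over convex envelopes, since a function and its convex envelope have the same conjugate. The next lemma is known in essence~\cite{LG,WG}, and we prove it only to cover general laws.

\begin{lemma}\label{L:greedy}
A greedy policy with positive multipliers that meets (\ref{E:con}) with equality is optimal, and then
\begin{equation}\label{E:dual}
\Ptd=\sum_j\lambda_j\bar R_j-E[u].
\end{equation}
Such a policy always exists.
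\end{lemma}

\emph{Proof:} See Appendix A. \hfill$\Box$

From now on, $\lambda_j,\beta_k,\rho_k,\tau_k$ and $u$ refer to such a policy.

\section{Optimality against Arbitrary Codes}\label{S:mac}

For $\rho>0$, define
\[
m_\rho(t):=\frac{[1-e^{t-\rho}]_+}{\chi(\rho)},\qquad t\ge0 .
\]
This is a nonincreasing probability density supported on $[0,\rho]$. For a nonempty finite set $\cR$ of positive rates, let $M_\cR:=\max_{\rho\in\cR}m_\rho$.

\begin{definition}
Let $\gamma(\cR)$ be the unique $\gamma\ge0$ with $\int_\gamma^\infty M_\cR(t)\,dt=1$. We set
\[
\Lambda_L(r):=\sup\big\{e^{\gamma(\cR)}:\ \cR\subset(0,r],\ |\cR|\le L\big\}.
\]
\end{definition}

\begin{theorem}\label{T:mac}
Suppose that each state has at most $L$ contenders, which is always true for $L=K$. Let $\rho_{\max}:=\max_k\rho_k$.
\begin{enumerate}
\item If $\rho_{\max}\le r$, then
\begin{equation}\label{E:main}
\Ptd\le\Lambda_L(r)\,\Pmac .
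\end{equation}
\item For every $L\ge1$ and $r>0$, no smaller factor is valid in (\ref{E:main}). This remains so if only individual rate constraints are allowed. It also remains so if only a weighted sum-rate constraint, a constant channel and $K\le L$ users are allowed.
\item Whether or not the rates are bounded, if $\bar r:=E[u\rho_{\max}]/E[u]$ is finite, then
\begin{equation}\label{E:mean}
\Ptd\le\exp\{(1-1/L)^L\,\bar r\}\,\Pmac .
\end{equation}
The coefficient $(1-1/L)^L$ cannot be lowered, even for $K=L$ users with individual constraints on a constant channel.
\end{enumerate}
\end{theorem}

\emph{Proof:} See Appendix B. \hfill$\Box$

All the quantities in Theorem~\ref{T:mac} are read off the TDMA solution. Greedy water-filling therefore certifies its own distance from the capacity region. Note that $\rho_{\max}$ includes contenders that lose the block. The mean $\bar r$ is finite whenever every $E[\log^2(1+h_k)]$ is finite, and so (\ref{E:mean}) applies to Rayleigh fading with any means and correlations. By (\ref{E:mean}), the loss is at most $0.76$ dB per bit of $\bar r$ for two users, and $1.11$ dB per bit for any number of users.

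The worst case over all numbers of users is given by a scalar equation. Let $T(\rho):=\log((e^\rho-1)/\rho)$.

\begin{proposition}\label{P:inf}
As $L\uparrow\infty$, $\Lambda_L(r)$ increases to $\Lambda_\infty(r)=(e^y-1)/y$, where $y\in(0,r)$ is the unique solution of
\begin{equation}\label{E:y}
\int_y^r\frac{T'(\rho)}{\rho}\,d\rho+\frac{\chi(r-T(r))}{\chi(r)}=1 .
\end{equation}
We have $\Lambda_L(r)\le\exp\{(1-1/L)^Lr\}$ and $\Lambda_\infty(r)\le e^{r/e}$. For fixed $L$, $\log\Lambda_L(r)=(1-1/L)^Lr-O(1)$ as $r\to\infty$. Finally, $r^{-1}\log\Lambda_\infty(r)$ tends to $1/(2e^{3/2})$ as $r\to0$, and to $1/e$ as $r\to\infty$.
\end{proposition}

\emph{Proof:} See Appendix C. \hfill$\Box$

\section{Discrete-Time Allocation}\label{S:slot}

We now turn to slotted policies. The indivisible resources are the atoms of $(\Omega,F)$. For instance, if each block has $S$ slots, a fading vector of probability $p$ yields $S$ atoms of mass $p/S$. A scheduler that may randomize over an unlimited horizon has a state space without atoms. Atoms matter when the schedule is a fixed table, or when the rates must be delivered within one frame.

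We say that user $k$ \emph{shares} an atom $A$ if $0<\tau_k(A)<1$. The loss depends on how much traffic one such atom carries.

\begin{definition}\label{D:spread}
Group $j$ is \emph{$(\nu,r)$-spread} if, whenever a user $k\in G_j$ shares an atom $A$,
\[
\rho_k(A)\le r\quad\text{and}\quad F(A)\,w_k\rho_k(A)\le X_j/\nu,\qquad
\text{where } X_j:=\sum_{i\in G_j}w_iE[\tau_i\min(\rho_i,r)].
\]
If the group shares no atom, we may take $\nu=\infty$.
\end{definition}

For example, take individual constraints and atoms of mass at most $\delta$. A user that never transmits above rate $r$ is $(\nu,r)$-spread with $\nu=\bar R_k/(\delta r)$. This is the number of peak-rate slots that its traffic would fill.

For $\nu>1$, put $f(z):=z(e^{r/z}-1)$ and
\begin{equation}\label{E:Gamma}
\Gamma(\nu,r):=\max_{0\le\theta\le1}\ \frac{(1-\theta)f\big(1-\frac{\theta}{\nu}\big)+\theta f\big(1+\frac{1-\theta}{\nu}\big)}{f(1)},
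\end{equation}
with $\Gamma(\infty,r):=1$. Let $C_j$ be the cost of group $j$ under the greedy policy, so that $\Ptd=\sum_jC_j$.

\begin{theorem}\label{T:slot}
\begin{enumerate}
\item Suppose that each group $j$ is $(\nu_j,r_j)$-spread with $\nu_j>1$. There is a probability distribution on finitely many slotted policies, each meeting (\ref{E:con}) exactly and scheduling only highest bidders, under which every group $j$ has mean cost at most $\Gamma(\nu_j,r_j)C_j$. In particular,
\[
\Psl\le\sum_j\Gamma(\nu_j,r_j)\,C_j .
\]
\item Fix $\nu,r>0$. Over all problems with individual constraints in which every user is $(\nu,r)$-spread, the supremum of $\Psl/\Ptd$ equals $\Gamma(\nu,r)$ if $\nu>1$, and is infinite if $\nu\le1$.
\item For $\nu>1$,
\begin{equation}\label{E:Gbound}
\frac{r^2}{8\nu^2(1-e^{-r})}\ \le\ \Gamma(\nu,r)-1\ \le\ \frac{r^2}{8\nu^2(1-e^{-r})}\Big(\frac{\nu}{\nu-1}\Big)^3e^{r/(\nu-1)}.
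\end{equation}
\end{enumerate}
\end{theorem}

\emph{Proof:} See Appendix D. \hfill$\Box$

Without atoms, Theorem~\ref{T:slot} gives $\Psl=\Ptd$. This recovers the conclusion of~\cite{WG}, even for laws under which ties have positive probability. With atoms, a user may gain or lose a fraction $1/\nu$ of its traffic, so one might expect a loss of order $1/\nu$. However, tied users value an atom equally, and each user has the same marginal cost in all the states that it uses. Only a second-order term remains.

\section{Frequency Selective Channels}\label{S:freq}

Both theorems apply to frequency-selective fading if the frequency is included in the state. Here we consider one frame of $N$ subcarriers, so that $F$ is uniform on $\{1,\dots,N\}$, with individual constraints. Slotted policies are then those of orthogonal frequency-division multi-access (OFDMA). The right side of (\ref{E:dual}) is also the dual function of the slotted problem, and hence $\Psl-\Ptd$ is its duality gap. The next result bounds this gap using only the problem data.

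\begin{corollary}\label{C:ofdma}
Suppose that all the normalized gains $a_k(n)$ lie in $[a,Da]$ for some $a>0$. Put $r:=\sum_k\bar R_k+\log D$ and $\nu:=N\min_k\bar R_k/r$. If $\nu>1$, then
\[
\Psl\le\Gamma(\nu,r)\,\Ptd\le\Gamma(\nu,r)\,\Lambda_K(r)\,\Pmac .
\]
\end{corollary}

\emph{Proof:} By Theorems~\ref{T:mac} and~\ref{T:slot}, it suffices to show that $\rho_{\max}\le r$. Suppose that $\rho_k=x+\log D$ on some subcarrier, with $x>0$. Then $\beta_k\ge e^x/a$. Bids increase with the water level and the gain, so $b_k\ge e^x\chi(x)/a$ on every subcarrier. Any scheduled user $l$ therefore satisfies
\[
e^x\chi(x)/a\le b_l=e^{\rho_l}\chi(\rho_l)/a_l\le e^{\rho_l}\chi(\rho_l)/a ,
\]
which gives $\rho_l\ge x$. Since $u>0$ everywhere, all the time is used, and $\sum_k\bar R_k\ge x$. \hfill$\Box$

With equal rate requirements, and with the total rate and $D$ fixed, the relative duality gap is thus $O((K/N)^2)$. The leading term in (\ref{E:Gbound}) is already attained by two identical users on an odd number $N=2\nu$ of identical subcarriers. Their ratio $\Psl/\Ptd$ is the expression in (\ref{E:Gamma}) at $\theta=1/2$.

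Theorem~\ref{T:slot} limits any method that is measured against the time-sharing optimum. An efficient algorithm could still hope to come much closer to $\Psl$ itself. We show next that it cannot, unless ${\rm P}={\rm NP}$.

\begin{theorem}\label{T:hard}
Consider OFDMA problems in which every user is $(\nu,r)$-spread, with $\nu>1$. Suppose that the optimal greedy policy, which solves a convex program, is supplied with the input.
\begin{enumerate}
\item A slotted policy of cost at most $\Gamma(\nu,r)\Ptd$ can be found deterministically, with polynomially many arithmetic operations and evaluations of $\exp$.
\item There is an absolute constant $c>0$ with the following property. For every fixed integer $\nu\ge2$ and every fixed $r>0$ with $e^{r/2}$ rational, it is NP-hard to distinguish $\Psl=\Ptd$ from
\[
\Psl\ge\Big(1+\frac{c\,r^2}{\nu^2(1-e^{-r})}\Big)\Ptd .
\]
\end{enumerate}
\end{theorem}

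\emph{Proof:} See Appendix E. \hfill$\Box$

For $\nu\ge\max(2,r)$, the two parts match up to an absolute constant in the excess power.

\section{Numerical Results}\label{S:num}

The table lists $\Lambda_\infty(r)$, computed from (\ref{E:y}), and the upper bound (\ref{E:Gbound}) for $\nu=10$, rounded up. Both hold for any number of users and any fading law with the stated parameters.
\begin{center}
\begin{tabular}{l|ccc}
Peak rate $r$ (bits/sec/Hz) & 1 & 2 & 4\\ \hline
$\Lambda_\infty(r)$ (dB) & 0.37 & 0.81 & 1.88\\
Bound on $\Gamma(10,r)$ (dB) & 0.008 & 0.023 & 0.083
\end{tabular}
\end{center}
At a peak rate of 2 bits/sec/Hz and ten slots of traffic per user, slotted greedy water-filling is within $0.84$ dB of every multi-access code.

\section{Concluding Remarks}

We determined the worst-case power penalty of greedy water-filling relative to arbitrary codes, and the worst-case penalty of making its slots indivisible. Each factor is exact over its whole parameter range, although we do not claim that their product is.

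Some questions remain open. With individual constraints, our examples approaching $\Lambda_L(r)$ have $L$ contenders per state but many users in total. For a fixed total $K$ we obtain the sharp exponent as $r\to\infty$, but not the exact factor at finite $r$. The constant $c$ in Theorem~\ref{T:hard} is not sharp. Finally, we have assumed capacity-achieving codebooks, and have not treated the finite sets of modulation and coding modes also studied in~\cite{WG}.

\section*{Appendices}

\subsection*{A. Proof of Lemma~\ref{L:greedy}}

By the definition of the bids, every TDMA policy satisfies
\[
\sum_k\tau_k\big(\beta_kr_k-(e^{r_k}-1)/a_k\big)\le u
\]
in each state, and a greedy policy attains equality. Taking expectations proves optimality and (\ref{E:dual}).

For existence, let $\Phi(\lambda):=\sum_j\lambda_j\bar R_j-E[u]$ on $\mathbb{R}^J$. Each $b_k$ is a nonnegative convex function of $\beta_k$ with continuous derivative $\rho_k$. The moment assumption makes $\rho_k$ integrable, so $\Phi$ is finite and concave. Monotone convergence gives $E[b_k]/\beta_k\to\infty$ as $\beta_k\to\infty$. Since $u\ge K^{-1}\sum_kb_k$ and $\bar R_j>0$, it follows that $\Phi(\lambda)\to-\infty$ as $\|\lambda\|\to\infty$. Hence $\Phi$ has a maximizer $\lambda$.

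Let $j(k)$ be the group of user $k$. The directional derivatives of $\Phi$ at $\lambda$ are nonpositive, so dominated convergence gives
\[
\sum_jv_j\bar R_j\le E\Big[\max_{k:\,b_k=u}v_{j(k)}w_k\rho_k\Big],\qquad\forall v\in\mathbb{R}^J .
\]
The right side is the support function of the set of group rate vectors delivered by greedy policies at $\lambda$. This set is convex and compact, because the admissible $\tau$ form a convex weak-$*$ compact subset of $(L^\infty)^K$. It therefore contains $(\bar R_1,\dots,\bar R_J)$. Finally, $\bar R_j>0$ forces $\lambda_j>0$.

\subsection*{B. Proof of Theorem~\ref{T:mac}}

\emph{B1. The bound (\ref{E:main}):} Take a general policy of finite cost $P$ that satisfies (\ref{E:con}). Order the users so that $\beta_1\ge\dots\ge\beta_K>\beta_{K+1}:=0$, and put $s_k:=\log(1+\sum_{i\le k}h_ip_i)$. Summation by parts and (\ref{E:mac}) give
\[
\sum_j\lambda_j\bar R_j\le\sum_k(\beta_k-\beta_{k+1})\sum_{i\le k}R_i\le E\Big[\sum_k\beta_k(s_k-s_{k-1})\Big].
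\]
If $h_k>0$, then $\mu_kp_k=\int_{s_{k-1}}^{s_k}(e^s/a_k)\,ds$. If $h_k=0$, then $s_k=s_{k-1}$. Hence, for any $\gamma\ge0$,
\[
\sum_j\lambda_j\bar R_j-e^\gamma P\le E\Big[\sum_{k:\,h_k>0}\int_{s_{k-1}}^{s_k}\Big(\beta_k-\frac{e^{s+\gamma}}{a_k}\Big)ds\Big].
\]
The integrand is nonpositive unless $k$ is a contender. For a contender it equals $\beta_k(1-e^{s+\gamma-\rho_k})$, which is at most $u\,m_{\rho_k}(s+\gamma)$ because $\beta_k\chi(\rho_k)\le u$. Let $\cR$ be the set of the contenders' rates in the current state, with $M_\emptyset:=0$. The intervals $(s_{k-1},s_k)$ are disjoint, so subtracting $E[u]$ and using (\ref{E:dual}) yields
\begin{equation}\label{E:cert}
\Ptd-e^\gamma P\le E\Big[u\Big(\int_\gamma^\infty M_\cR(t)\,dt-1\Big)\Big].
\end{equation}
For $\gamma=\log\Lambda_L(r)$ the integral is at most one in every state. This proves part 1.

\emph{B2. The bound (\ref{E:mean}):} Let $\cR=\{\rho_1<\dots<\rho_n\}$ with $n\le L$, and let $0\le\gamma<\rho_n$. On $[0,\rho_n]$, $M_\cR$ is the maximum of the functions $(1-e^{t-\rho_i})/\chi(\rho_i)$. These are affine in $e^t$, with slopes that increase with $i$. So there are points
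\begin{equation}\label{E:t}
\gamma=t_0\le t_1\le\dots\le t_n=\rho_n
\end{equation}
such that $M_\cR$ equals the $i$th function on $(t_{i-1},t_i)$.

Let $\gamma>0$. A nonincreasing probability density on $[0,\infty)$ has mass at most $1-t_{i-1}/t_i$ on this interval. Pad the list with empty intervals until it has $L$ members. The arithmetic-geometric mean inequality then gives
\begin{equation}\label{E:amgm}
\int_\gamma^\infty M_\cR\le L\big[1-(\gamma/\rho_n)^{1/L}\big]_+ .
\end{equation}
This also holds for $\gamma\ge\rho_n$, when the integral vanishes.

For $L\ge2$, take $\gamma=(1-1/L)^L\bar r$ and put $z:=\rho_{\max}/\bar r$. Since $z^{-1/L}\ge1-(z-1)/L$, the right side of (\ref{E:amgm}) satisfies
\[
\big[L-(L-1)z^{-1/L}\big]_+\le1+(1-1/L)(z-1).
\]
Now $E[u(z-1)]=0$, so (\ref{E:cert}) proves (\ref{E:mean}). For $L=1$, use (\ref{E:cert}) with $\gamma=0$.

\emph{B3. Sharpness for a weighted sum-rate constraint:} Fix $\cR=\{\rho_1<\dots<\rho_n\}\subset(0,r]$ with $n\le L$. Write $M:=M_\cR$ and $\gamma:=\gamma(\cR)$, and take the points (\ref{E:t}). Consider $n$ users on a constant channel with
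\[
w_i=\beta_i:=1/\chi(\rho_i),\qquad a_i:=e^{\rho_i}/\beta_i .
\]
At $\lambda=1$, user $i$ has water-filling rate $\rho_i$, and every bid equals one.

Let successive decoding deliver the rates $x_i:=t_i-t_{i-1}$. On $(t_{i-1},t_i)$ we have $M'=-\beta_ie^{t-\rho_i}$ and $\beta_i=M-M'$. By (\ref{E:sic}), the cost is
\[
e^{-\gamma}\sum_i\int_{t_{i-1}}^{t_i}\beta_ie^{t-\rho_i}\,dt=e^{-\gamma}M(\gamma).
\]
The weighted rate is $W:=\sum_i\beta_ix_i=\int_\gamma^{\rho_n}(M-M')\,dt=1+M(\gamma)$.

We claim that
\begin{equation}\label{E:balance}
m_{\rho_n}(0)\le M(\gamma)\le\max_im_{\rho_i}(0).
\end{equation}
The upper bound holds because $M$ is nonincreasing. For the lower bound, note that on $[1,e^{\rho_n}]$ the function $z\mapsto M(\gamma+\log z)$ is convex and $z\mapsto m_{\rho_n}(\log z)$ is affine. Both vanish at the right endpoint. If the lower bound failed, we would thus have $M(\gamma+t)<m_{\rho_n}(t)$ on $[0,\rho_n)$. This is impossible, since both sides integrate to one over that interval.

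By (\ref{E:balance}), there is a probability vector $(\tau_i)$ with $\sum_i\tau_im_{\rho_i}(0)=M(\gamma)$. Per unit time, user $i$ costs $m_{\rho_i}(0)$ and delivers weighted rate $\beta_i\rho_i=1+m_{\rho_i}(0)$. The greedy policy with these fractions therefore satisfies
\begin{equation}\label{E:match}
\sum_i\tau_i\beta_i\rho_i=W=\sum_i\beta_ix_i ,
\end{equation}
and costs $M(\gamma)$. By Lemma~\ref{L:greedy} it is optimal for $\bar R=W$. Hence $\Ptd/\Pmac\ge e^{\gamma(\cR)}$, and we take the supremum over $\cR$.

\emph{B4. Sharpness for individual constraints:} Equation (\ref{E:match}) matches only a weighted sum of rates. We now let each user play all $n$ roles of B3 in different states, which turns this sum into the user's own rate.

Keep $\beta_i,\rho_i,\tau_i,x_i$ from B3. For $v\in\mathbb{Z}^n$ put $\beta^v:=\prod_i\beta_i^{v_i}$, and let $\mathbf{e}_i$ be the unit vectors. The states are the points of $V:=\{1,\dots,Q\}^n$. State $v$ has probability $\kappa/\beta^v$, where $\kappa$ normalizes. The users are the points $v+\mathbf{e}_i$ with $v\in V$, and user $k$ has water level $\beta^k$. In state $v$, user $v+\mathbf{e}_i$ has normalized gain $e^{\rho_i}/\beta^{v+\mathbf{e}_i}$ for $i=1,\dots,n$, and all other gains are zero. Each state is thus a rescaled copy of B3, with $n$ contenders who all bid $\beta^v$.

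In state $v$, give user $v+\mathbf{e}_i$ the fraction $\tau_i$. Let each user's requirement be the rate it then receives, and delete the users that receive none. This policy is greedy, so Lemma~\ref{L:greedy} gives $\Ptd=\kappa Q^nM(\gamma)$.

Call a state \emph{inner} if all its coordinates lie in $[2,Q-1]$. Use successive decoding to give user $v+\mathbf{e}_i$ the rate $x_i$ in inner states, and $x_i+\tau_i\rho_i$ in the other states. We check the requirements in two cases.
\begin{enumerate}
\item Suppose that $k-\mathbf{e}_i\in V$ for all $i$. By (\ref{E:match}), user $k$ requires $\kappa\sum_i\beta_i\tau_i\rho_i/\beta^k=\kappa W/\beta^k$. It receives at least $\kappa\sum_i\beta_ix_i/\beta^k$, which is the same number.
\item Otherwise, user $k$ has zero gain in every inner state. It then receives at least its TDMA rate in every state.
\end{enumerate}
An inner state contributes at most $\kappa e^{-\gamma}M(\gamma)$ to the average cost. Any other state contributes at most $\kappa C_0$, where $C_0$ depends on neither $v$ nor $Q$. There are at most $2nQ^{n-1}$ such states, so
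\[
\frac{\Ptd}{\Pmac}\ge\frac{M(\gamma)}{e^{-\gamma}M(\gamma)+2nC_0/Q}\ \longrightarrow\ e^{\gamma}\qquad(Q\to\infty).
\]
This completes part 2.

\emph{B5. Sharpness of the exponent:} Let $K=L\ge2$ and $\rho_i:=r(1-1/L)^{L-i}$ for $i=0,\dots,L$. For $i\ge1$, define $\beta_i$ and $a_i$ as in B3, and require $\bar R_i:=\rho_i/L=\rho_i-\rho_{i-1}$. Equal time fractions are greedy and meet these requirements. Hence $\bar r=r$ and $\Ptd\ge L^{-1}(1-e^{-\rho_1})\sum_i\beta_i$. By (\ref{E:sic}),
\[
\Pmac\le\sum_ie^{\rho_i-\rho_0}/a_i=e^{-\rho_0}\sum_i\beta_i .
\]
Therefore
\begin{equation}\label{E:static}
\Ptd/\Pmac\ge L^{-1}(1-e^{-\rho_1})\exp\{(1-1/L)^Lr\}.
\end{equation}
Letting $r\to\infty$ completes part 3.

\subsection*{C. Proof of Proposition~\ref{P:inf}}

Since $T(\rho)=\log\int_0^1e^{\rho s}ds$, we have $T(0)=0$, $T'(0)=1/2$ and $1/2\le T'<1$. Fix $t>0$. For $\rho>t$, the derivative of $m_\rho(t)$ with respect to $\rho$ has the sign of
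\[
e^{t-\rho}\chi(\rho)-(1-e^{t-\rho})(1-e^{-\rho})=\rho e^{-\rho}\big(e^t-e^{T(\rho)}\big).
\]
So $m_\rho(t)$ increases until $T(\rho)=t$, where it equals $1/\rho$, and decreases afterwards. The envelope $M^*:=\sup_{0<\rho\le r}m_\rho$ therefore equals $1/T^{-1}(t)$ for $t\le T(r)$, and $m_r(t)$ for $t\ge T(r)$.

It follows that $\int_{T(y)}^\infty M^*$ is the left side of (\ref{E:y}). As $y$ goes from $0$ to $r$, this decreases strictly from $\infty$ to a value below one, so (\ref{E:y}) has a unique solution. Every $M_\cR$ is at most $M^*$. Moreover, $M_\cR$ increases to $M^*$ along finite sets that exhaust a countable dense subset of $(0,r]$. Monotone convergence gives $\sup_\cR\gamma(\cR)=T(y)$.

The upper bounds follow from (\ref{E:amgm}) with $\gamma=(1-1/L)^Lr$, the case $L=1$ being trivial. The matching lower bounds as $r\to\infty$ follow from (\ref{E:static}) and (\ref{E:main}). As $r\to0$, we have $T'\to1/2$ uniformly on $(0,r]$ and $\chi(r-T(r))/\chi(r)\to1/4$. Then (\ref{E:y}) gives $y/r\to e^{-3/2}$, and $T(y)\sim y/2$.

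\subsection*{D. Proof of Theorem~\ref{T:slot}}

For $k\in G_j$, put $y_k:=\min(\rho_k,r_j)$.

\emph{D1. Reduction to finitely many shared atoms:} We use the extreme point argument of Lindenstrauss~\cite{Lin}. Consider all measurable $\tau'$ with values in $[0,1]^K$ that satisfy three conditions:
\begin{enumerate}
\item $\sum_k\tau'_k=\sum_k\tau_k$;
\item $\tau'_k=\tau_k$ wherever $\tau_k\in\{0,1\}$;
\item $E[\tau'_k\rho_k]$, $E[\tau'_ky_k]$ and $E[\tau'_k(1-e^{-\rho_k})]$ have the same values as for $\tau$, for every $k$.
\end{enumerate}
They form a nonempty, convex, weak-$*$ compact set. Let $\tau'$ be an extreme point.

Suppose that the set where $\tau'$ is fractional is not a finite union of atoms. Since $\sum_k\tau'_k\in\{0,1\}$, there are then users $k\ne l$, an $\epsilon>0$, and seven disjoint sets of positive measure on which $\tau'_k,\tau'_l\in[\epsilon,1-\epsilon]$. Some nonzero combination $\phi$ of their indicators, with $|\phi|\le\epsilon$, is orthogonal to the six functions that occur in condition 3 for $k$ and $l$. Both perturbations $(\tau'_k\pm\phi,\tau'_l\mp\phi)$ are admissible, which contradicts extremality.

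We may thus replace $\tau$ by $\tau'$ and assume that time is shared only on finitely many atoms. The policy is still greedy, its rates, $C_j$ and $X_j$ are unchanged, and the groups are still spread.

\emph{D2. Rounding:} This step is the construction of~\cite{ST}. For each group $j$, list the pairs $(k,A)$ in which $k\in G_j$ shares $A$, in nonincreasing order of the \emph{load} $F(A)w_k\rho_k(A)$. Place them on a line as consecutive segments of lengths $\tau_k(A)$. Cut the line into bins of length one, of which only the last may be incomplete.

Regard each intersection of a segment with a bin as an edge between the atom and the bin, weighted by its length. Over all groups, this defines a fractional matching in a bipartite multigraph. It saturates every shared atom and every complete bin. The bipartite matching polytope is integral, so the fractional matching is a convex combination of matchings, and each of these saturates the same vertices.

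Draw a matching from this combination, and give each shared atom to the user on its matched edge. User $k$ receives $A$ with probability $\tau_k(A)$. Let $\underline d_i$ and $\bar d_i$ be the least and largest loads in the $i$th bin of group $j$, except that $\underline d_i:=0$ for the last bin. The group's total load lies between $\sum_i\underline d_i$ and $\sum_i\bar d_i$. Since $\bar d_{i+1}\le\underline d_i$, these bounds differ by at most $\bar d_1\le X_j/\nu_j$.

\emph{D3. Rate correction:} Fix a group and drop the index $j$. A group that shares no atom needs no correction, so assume that $\nu<\infty$. Let $S_k$ be the set of all states now assigned to user $k$, and put
\[
Z:=\frac1X\sum_{k\in G}w_kE[\mathbf{1}_{S_k}y_k].
\]
Over the random matching, $Z$ has mean one. By D2, it lies in $[1-\theta/\nu,\,1+(1-\theta)/\nu]$ for some fixed $\theta\in[0,1]$. In particular $Z>0$. The function $f$ is convex, so it lies below its chord on this interval. The mean of $f(Z)$ is therefore at most $\Gamma f(1)$, where $\Gamma=\Gamma(\nu,r)$.

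Since $y_k=\rho_k$ on the atoms shared by $k$, the rates $\rho_k$ now deliver $\bar R+(Z-1)X$. Put $\eta:=1/Z-1>-1$, and let user $k$ transmit on $S_k$ at rate $\rho_k+\eta y_k\ge0$. This adds $\eta ZX=(1-Z)X$, so the constraint holds with equality.

On $S_k$ we have $1/a_k=\beta_ke^{-\rho_k}$. Convexity of $y\mapsto e^{\eta y}$ on $[0,r]$ gives
\[
\frac{e^{\rho_k+\eta y_k}-1}{a_k}=\beta_k(1-e^{-\rho_k})+\beta_k(e^{\eta y_k}-1)\le\beta_k(1-e^{-\rho_k})+\beta_k\frac{y_k}{r}(e^{\eta r}-1).
\]
Integrate over $S_k$ and sum over the group. The first term has mean $C$, because the rounding preserves the probabilities $\tau_k(A)$. The second term equals
\[
\frac{\lambda X}{r}\,Z(e^{r/Z-r}-1)=\frac{\lambda X}{r}\big(e^{-r}f(Z)-(1-e^{-r})Z\big).
\]
Its mean is at most $(\Gamma-1)\lambda X(1-e^{-r})/r$. On the other hand, concavity gives $1-e^{-\rho_k}\ge1-e^{-y_k}\ge y_k(1-e^{-r})/r$, and hence $C\ge\lambda X(1-e^{-r})/r$. The mean cost of the group is thus at most $\Gamma C$, which proves part 1.

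\emph{D4. Sharpness:} Take a rational $\theta=n/K$ with $0<\theta<\min(1,\nu)$, and put $\delta:=1/(K\nu)$. Let $\Omega$ consist of $n$ atoms of mass $\delta$, and of $K$ atomless sets $B_k$ of mass $(\nu-\theta)\delta$ each. On the atoms all gains equal one. On $B_k$, user $k$ has gain one and the other users have gain zero. Set $\mu_k=1$ and $\bar R_k=\nu\delta r$.

With $\beta_k=e^r$, giving $B_k$ to user $k$ and sharing the atoms equally is greedy and meets the requirements. Every user is $(\nu,r)$-spread, and $\Ptd=f(1)$.

Suppose that a slotted policy gives $n_k$ atoms to user $k$. That user can transmit on a set of mass at most $\nu\delta z_k$, where $z_k:=1+(n_k-\theta)/\nu$. By Jensen's inequality, its cost is at least $\nu\delta f(z_k)$. Now $f$ is convex and decreasing, and $\sum_kn_k\le n<K$. The sum of these bounds is therefore least when $n$ users receive one atom each, which gives
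\[
\Psl\ge(1-\theta)f(1-\theta/\nu)+\theta f(1+(1-\theta)/\nu).
\]
For $\nu>1$, the supremum over rational $\theta$ is $\Gamma(\nu,r)f(1)$. For $\nu\le1$, the first term tends to infinity as $\theta\uparrow\nu$. This proves part 2.

The example can also be realized with a state consisting only of the fading vector and one of $n$ slots. To do so, replace the zero gains by continuously distributed gains below $e^{-r/(1-\theta/\nu)}$. These stay under the cut-off for every assignment of the atoms, so no cost changes.

\emph{D5. The estimates (\ref{E:Gbound}):} The second derivative $f''(z)=r^2z^{-3}e^{r/z}$ is positive, decreasing and convex. On an interval of length $1/\nu$, a chord exceeds $f$ by at most $\max f''/(8\nu^2)$. Here $\max f''\le f''(1-1/\nu)$, which gives the upper bound. For $\theta=1/2$, convexity of $f''$ shows that the chord exceeds $f(1)$ by at least $f''(1)/(8\nu^2)$. This gives the lower bound.

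\subsection*{E. Proof of Theorem~\ref{T:hard}}

\emph{E1. The algorithm:} Step D1 is not needed, since $\Omega$ is finite. The multigraph in D2 has $O(KN)$ edges. The standard Birkhoff decomposition writes its fractional matching as a combination of polynomially many matchings, in polynomial time. Apply D3 to each matching and keep the cheapest policy.

\emph{E2. Hardness:} We use Petrank's gap theorem for bounded three-dimensional matching~\cite{Pet}. An instance consists of three disjoint sets of size $q$ and a family of triples, each containing one element of each set. Every element lies in at least one and at most $B$ triples. For some absolute constants $B$ and $\epsilon_0>0$, it is NP-hard to distinguish instances with a perfect matching from those in which every matching has at most $(1-\epsilon_0)q$ triples. Our gadget adapts the scheduling reduction of~\cite{LST}, which was combined with this theorem in~\cite{AERW}.

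We may assume that a fractional perfect matching $\xi$ exists and is known. Indeed, linear programming either finds one or shows that the instance has no perfect matching.

Create one user for each triple, with $\mu_k=1$, so that $K\le Bq$. Create three kinds of subcarriers:
\begin{enumerate}
\item for each user, $\nu-1$ private subcarriers of gain $e^r$;
\item for each element $x$ of the first set, lying in $d_x$ triples, $d_x-1$ subcarriers of gain $e^r$ for those triples;
\item for each element of the other two sets, one subcarrier of gain $e^{r/2}$ for the triples containing it.
\end{enumerate}
All other gains are zero. Then $N=K\nu+q\le2B\nu q$. We omit the common factor $1/N$ from rates and costs, and require rate $\nu r$ for every user.

Set all water levels to one. On subcarrier $n$, all users with nonzero gain tie and have the same rate $\rho(n)\in\{r/2,r\}$. Give triple $k$ its private subcarriers, and the fraction $\xi_k$ of each of its two subcarriers of the third kind. Give it also the fraction $(1-\xi_k)/(d_x-1)$ of each of its subcarriers of the second kind. (If $d_x=1$, there are none, and $\xi_k=1$.) This policy is greedy and gives every user rate $\nu r$. Hence all users are $(\nu,r)$-spread, and
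\[
\Ptd=\sum_n(1-e^{-\rho(n)})\le2B\nu q(1-e^{-r}).
\]

Suppose first that there is a perfect matching. Give each matched triple its two subcarriers of the third kind, and each other triple one subcarrier of the second kind. Together with the private subcarriers, this is a slotted greedy policy, and so $\Psl=\Ptd$.

Suppose instead that every matching has at most $(1-\epsilon_0)q$ triples. Take any feasible slotted policy. Allowing zero rates, we may assume that every subcarrier is assigned to a user with nonzero gain on it. Let user $k$ hold the set $S_k$, and put $\Delta_k:=\nu r-\sum_{n\in S_k}\rho(n)$. Then $\sum_k\Delta_k=0$. With $g(x):=e^x-1-x\ge0$, Jensen's inequality shows that user $k$ costs at least
\[
|S_k|e^{\Delta_k/|S_k|}-\sum_{n\in S_k}e^{-\rho(n)}=\sum_{n\in S_k}(1-e^{-\rho(n)})+\Delta_k+|S_k|\,g(\Delta_k/|S_k|).
\]
The total cost therefore exceeds $\Ptd$ by at least $\sum_k|S_k|\,g(\Delta_k/|S_k|)$.

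For each element $x$ of the first set, choose a triple containing $x$ that holds no subcarrier of the second kind. Among these $q$ triples, those holding both their subcarriers of the third kind form a matching. At least $\epsilon_0q$ users thus have $\Delta_k\ge r/2$ and $|S_k|\le\nu$. Since $g(x)\ge x^2/2$ for $x\ge0$, each of them contributes at least $r^2/(8\nu)$. Dividing by the bound on $\Ptd$ proves the claim with $c=\epsilon_0/(16B)$.

\end{document}
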